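# A short proof of Gruenhage's theorem on small diagonals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruenhage proved that a regular space with a small diagonal has a countable network, provided it has a countable network modulo a cover by metrizable compact sets. We give a short proof, valid for all Hausdorff spaces, by showing directly that the complement of the diagonal is Lindelöf. The usual consequences follow: (1) compact metrizably fibered spaces with a small diagonal are metrizable; (2) under $CH$ or $PFA$, Lindelöf $\Sigma$-spaces with a small diagonal have a countable network.

## 0. Introduction

Let $\Delta$ denote the diagonal of $X^2$. Following Hušek [H], one says that $X$ has a *small diagonal* if each uncountable subset of $X^2\setminus\Delta$ has uncountably many points outside some open set containing $\Delta$. Hušek asked whether a compact Hausdorff space with this property must be metrizable. The answer is positive under $CH$, by the work of Hušek [H] and of Juhász and Szentmiklóssy [JS], and under $PFA$, by the work of Dow and Pavlov [DP].

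Arhangel'skii asked the analogous question for Lindelöf $\Sigma$-spaces, with "has a countable network" in place of "is metrizable". Gruenhage [G, Theorem 2.1] showed in $ZFC$ that the answer is positive when the compact sets witnessing the Lindelöf $\Sigma$-property are metrizable. This is the theorem from which the results of [G] on Lindelöf $\Sigma$-spaces and on metrizably fibered compacta are derived. Dow and Hart [DH] later used elementary submodels to extend the metrizably fibered case to compacta that are "weight $\omega_1$ fibered". The last step of their proof follows Gruenhage's argument.

Here we give a simpler proof of Gruenhage's theorem. Its outline is taken from [G]: choose $\omega_1$ pairs of points recursively, apply the small diagonal property, and find two stages that use the same member of a countable family. The change is that the recursion is run against an open cover of $X^2\setminus\Delta$, instead of against families separating points of $X$. The small diagonal property can then be applied just as it is defined, and the contradiction is immediate.

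This removes the need for four ingredients of the proof in [G]:

1. the reformulation of the small diagonal property by disjoint closed sets;
2. the lemma on arbitrary intersections of the compact sets, proved there by transfinite induction;
3. the construction of local networks from cozero sets, with its limit point argument;
4. the finite covers by such sets used to reach the final contradiction.

Regularity and normality are no longer needed either. Beyond the definitions, the proof uses only the tube lemma for a product of two compact sets and the fact that second-countable spaces are Lindelöf.

All spaces below are Hausdorff.

## 1. Preliminaries

Let $\mathcal K$ be a cover of $X$. A family $\mathcal F$ of subsets of $X$ is a *network modulo* $\mathcal K$ if for each $K\in\mathcal K$ and each open $O\supset K$ there is $F\in\mathcal F$ with $K\subset F\subset O$. A *network* is a network modulo the cover by singletons. A regular space is a *Lindelöf $\Sigma$-space* if it has a countable network modulo some cover by compact sets. We do not require the members of $\mathcal F$ to be closed.

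We record a standard fact about products.

**Lemma 1.1.** *Let $\mathcal F$ be a network modulo a cover $\mathcal K$ of $X$ by compact sets. If $K,L\in\mathcal K$ and $O$ is an open subset of $X^2$ containing $K\times L$, then there are $F,G\in\mathcal F$ with $K\times L\subset F\times G\subset O$.*

*Proof.* Since $K$ and $L$ are compact, the tube lemma (Wallace's theorem [E, 3.2.10]) gives open sets $U\supset K$ and $V\supset L$ with $U\times V\subset O$. Take $F,G\in\mathcal F$ with $K\subset F\subset U$ and $L\subset G\subset V$. ∎

## 2. Lindelöf $\Sigma$-spaces with a small diagonal

The following is [G, Theorem 2.1], without the assumptions that $X$ is regular and that the members of $\mathcal F$ are closed.

**Theorem 2.1.** *Let $X$ be a Hausdorff space with a small diagonal. If $X$ has a countable network $\mathcal F$ modulo a cover $\mathcal K$ by compact metrizable sets, then $X$ has a countable network.*

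The small diagonal property enters only through the next lemma.

**Lemma 2.2.** *Under the hypotheses of Theorem 2.1, $X^2\setminus\Delta$ is Lindelöf.*

*Proof.* Suppose that a family $\mathcal U$ of open subsets of $X^2$ covers $X^2\setminus\Delta$, but no countable subfamily does. By recursion on $\alpha<\omega_1$, choose a point $z_\alpha\in X^2\setminus\Delta$, sets $K_\alpha,L_\alpha\in\mathcal K$, and a union $U_\alpha$ of countably many members of $\mathcal U$, so that

- (a) $z_\alpha\notin U_\beta$ for all $\beta<\alpha$;
- (b) $z_\alpha\in (K_\alpha\times L_\alpha)\setminus\Delta\subset U_\alpha$.

The point $z_\alpha$ exists by the assumption on $\mathcal U$. The sets $K_\alpha$ and $L_\alpha$ exist because $\mathcal K$ covers $X$. The set $U_\alpha$ exists because $(K_\alpha\times L_\alpha)\setminus\Delta$ is second-countable, hence Lindelöf.

By (a) and (b) the points $z_\alpha$ are distinct. So there is an open $W\supset\Delta$ such that $A=\{\alpha: z_\alpha\notin W\}$ is uncountable. For each $\alpha\in A$, the open set $W\cup U_\alpha$ contains $K_\alpha\times L_\alpha$ by (b), and Lemma 1.1 gives $F_\alpha,G_\alpha\in\mathcal F$ with
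$$z_\alpha\in F_\alpha\times G_\alpha\subset W\cup U_\alpha .$$
As $\mathcal F$ is countable, there are $\beta<\alpha$ in $A$ with $(F_\beta,G_\beta)=(F_\alpha,G_\alpha)$. Then $z_\alpha\in W\cup U_\beta$. But $z_\alpha\notin W$ because $\alpha\in A$, and $z_\alpha\notin U_\beta$ by (a). This is a contradiction. ∎

What remains is a standard argument, included for completeness. The countable cover by rectangles appears, for example, in the proof of [JTW, Theorem 3.3]. The passage to a network is the usual proof that a Lindelöf $\Sigma$-space with a coarser second-countable Tychonoff topology has a countable network (see [A]).

*Proof of Theorem 2.1.* Since $X$ is Hausdorff, the sets $U\times V$ with $U,V$ open and disjoint cover $X^2\setminus\Delta$. By Lemma 2.2, countably many of them, say $U_n\times V_n$ for $n\in\omega$, already cover it. We show that the countably many sets
$$F\setminus\bigcup_{n\in s}V_n \qquad (F\in\mathcal F,\ s\subset\omega \text{ finite})$$
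form a network.

Let $O$ be open and $x\in O$, and take $K\in\mathcal K$ containing $x$. For each $y\in K\setminus O$ there is $n$ with $(x,y)\in U_n\times V_n$, and then $y\in V_n$ while $x\notin V_n$. Since $K\setminus O$ is compact, there is a finite $s\subset\omega$ such that $V=\bigcup_{n\in s}V_n$ contains $K\setminus O$ and omits $x$. Choose $F\in\mathcal F$ with $K\subset F\subset O\cup V$. Then $x\in F\setminus V\subset O$. ∎

We now recover the two main applications. The first is [G, Corollary 2.3] in the case of $CH$.

**Corollary 2.3 ($CH$ or $PFA$).** *A Lindelöf $\Sigma$-space with a small diagonal has a countable network.*

*Proof.* Under either axiom, every compact Hausdorff space with a small diagonal is metrizable ([H] and [JS] for $CH$, [DP] for $PFA$). Having a small diagonal passes to subspaces. So all compact subsets of the given space are metrizable, and Theorem 2.1 applies. ∎

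The second is [G, Corollary 2.5]. A space is *metrizably fibered* if it admits a continuous map into a metrizable space with all fibers metrizable.

**Corollary 2.4.** *If a compact space is metrizably fibered and has a small diagonal, then it is metrizable.*

*Proof.* Let $f:X\to M$ be such a map, which we may take to be onto. Then $M$ is compact metrizable, so it has a countable base $\mathcal B$. If an open set $O$ contains $f^{-1}(m)$, then some $B\in\mathcal B$ contains $m$ and misses the compact set $f(X\setminus O)$. Hence $f^{-1}(m)\subset f^{-1}(B)\subset O$.

Thus $\{f^{-1}(B):B\in\mathcal B\}$ is a countable network modulo the fibers of $f$, which are compact and metrizable. By Theorem 2.1, $X$ has a countable network. A compact Hausdorff space with a countable network is metrizable [E, 3.1.19 and 4.2.8]. ∎

**Remark 2.5.** A regular space for which $X^2\setminus\Delta$ is Lindelöf has a small diagonal; see [JTW, Corollary 3.24] for a stronger statement. Lemma 2.2 is a partial converse. Its proof uses no separation axiom, and it uses the metrizability of the members of $\mathcal K$ only to know that each $(K\times L)\setminus\Delta$ is Lindelöf.
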